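\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\V}{{\cal V}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\St}{{\rm St}}
\newcommand{\e}{{\rm e}}

\title{Almost nilpotent varieties can have any PI-exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that over a field of characteristic zero every real number $\alpha\ge 1$ is the PI-exponent of an almost nilpotent variety of algebras. Mishchenko, Shulezhko and Valenti had realized the integers and shown that some non-integer occurs. More generally, the lower and upper exponents can be any pair $1<\alpha\le\beta\le\infty$. We also obtain almost nilpotent varieties of intermediate growth and of prescribed growth between exponential and factorial.
\end{abstract}

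\section{Introduction}

The sequence of codimensions $c_n(\V)$ is the standard measure of the size of a variety $\V$ of algebras. For proper varieties of associative algebras of characteristic zero, the {\it PI-exponent} $\lim c_n(\V)^{1/n}$ exists and is an integer \cite{GZ}. Without associativity the picture is quite different: the exponent can be any real number greater than 1 \cite{GMZ08}, it may fail to exist \cite{Z}, and the growth may lie strictly between polynomial and exponential \cite{GMZ06}.

Much less is known about {\it almost nilpotent} varieties, that is, non-nilpotent varieties all of whose proper subvarieties are nilpotent. Every non-nilpotent variety contains one \cite{MV14}. The only associative example is the variety of commutative algebras, and the only Lie example is the metabelian variety. Their codimensions are $1$ and $n-1$. Mishchenko and Valenti \cite{MV14} found an almost nilpotent variety of exponent 2. Mishchenko and Shulezhko \cite{MS} then realized every integer exponent (see also \cite{P}), and Mishchenko \cite{M} proved that a non-integer exponent occurs. There are also uncountably many examples of at most quadratic growth \cite{MV18}. At the other extreme, the variety of Zinbiel algebras, which has $c_n=n!$, is almost nilpotent \cite{NU}. A survey can be found in \cite{S}. These results leave open which numbers are exponents of almost nilpotent varieties, and whether the exponent of such a variety has to exist. We settle both questions. Every real number $\alpha\ge1$ occurs, and the lower and upper exponents can be prescribed separately.

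Our examples satisfy the identity $x(yz)\equiv 0$, like those of \cite{MV14,MS}, and within this class we find all possible pairs of exponents. The class contains only two almost nilpotent varieties of subexponential growth, both of linear growth \cite{MV15}. In the wider class of {\it metabelian} algebras, defined by $(xy)(zt)\equiv0$, we also obtain intermediate growth, growth $(n!)^{\delta+o(1)}$ for every $0<\delta<1$, and growth $(\gamma+o(1))^n\,n!$ for every $0<\gamma<2$. To our knowledge, among these only $\gamma=1$ had been realized before. No metabelian variety has $\gamma>2$. We do not know whether some other almost nilpotent variety does.

The proofs combine several known devices. Alternating sets of right multiplications are responsible for the integer exponents in \cite{MV14,MS}. We arrange such sets as in a Toeplitz sequence \cite{JK}, grouping positions by the largest power of 2 that divides them. Lozin, Razgon and Zamaraev \cite{LRZ} used this grouping, with cliques in place of alternating sets, to build graphs in which every long interval reproduces a given initial one. Our criterion for almost nilpotency is a linear counterpart of the fact that monomial algebras of uniformly recurrent words are just infinite \cite{BBL}. The last section adapts block constructions used for minimal subshifts of given entropy \cite{Gri} and for monomial algebras of given growth \cite{Gre}.

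Section~\ref{main} describes the varieties and states the results. Section~\ref{exp} computes their exponents, Section~\ref{an} proves that they are almost nilpotent, and Section~\ref{other} treats the other types of growth. Throughout, algebras are not necessarily associative, the ground field has characteristic zero, and logarithms are natural. For background on identities and representations we refer to \cite{D,GZ}.

\section{The main result}
\label{main}

Recall that $c_n(\V)$ is the dimension of the space of multilinear polynomials in $x_1,\ldots,x_n$ modulo the identities of $\V$. The variety is {\it nilpotent} if $c_n(\V)=0$ for some $n$. Its {\it lower} and {\it upper exponents} are the lower and upper limits of $c_n(\V)^{1/n}$.

Let $T=\bigoplus_{n\ge0}T_n$ be the free associative algebra on the letters $R_i,L_i$ $(i\ge1)$, which stand for right and left multiplication by $x_i$. We call $i$ the {\it variable} of these two letters. A {\it substitution} is an endomorphism
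$$R_i\mapsto\sum_j a_{ij}R_j,\qquad L_i\mapsto\sum_j a_{ij}L_j,$$
where the matrix $(a_{ij})$ differs from the identity in finitely many entries. A {\it module of degree $n$} is a subspace of $T_n$ closed under substitutions. It is spanned by {\it multihomogeneous} elements, that is, elements homogeneous in each variable. We write $\gen{w}$ for the module generated by $w$. The product $UW\cong U\otimes W$ of two modules is again a module.

Let $w\in T_N$ and $I\subseteq[1,N]$. If we fix the letters in all positions outside $I$, the corresponding coefficient of $w$ is an element of $T_{|I|}$. We call it a {\it slice} of $w$ on $I$. Thus $w\in T_qYT_{q'}$ if and only if all slices of $w$ on the interval $[q+1,N-q']$ belong to the subspace $Y$.

A {\it language} is a sequence $C=(C_n)_{n\ge0}$ of modules $C_n\subseteq T_n$ closed under taking slices on intervals. Equivalently, $C_{m+n}\subseteq C_mC_n$ for all $m,n$. It is {\it infinite} if no $C_n$ is zero. Every set of homogeneous elements of $T$ {\it generates} a smallest language containing it, in which $C_n$ is the module generated by the slices of these elements on intervals of length $n$.

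Equip $T$ with the bilinear form for which the words are orthonormal. The adjoint of a substitution is a substitution, and the multihomogeneous components of $T$ are finite-dimensional. Hence $C\mapsto J=\bigoplus_n C_n^\perp$ is an inclusion-reversing bijection between languages and two-sided ideals of $T$ closed under substitutions. Given an infinite language $C$, let $E$ be a space with basis $e_1,e_2,\ldots$, let $M=T/J$, and define the algebra $A(C)=E\oplus M$ by
$$m\cdot e_i=mR_i,\qquad e_i\cdot m=mL_i\quad(m\in M),\qquad E\cdot E=M\cdot M=0.$$
We denote by $\V(C)$ the variety generated by $A(C)$. It is metabelian. If $C$ involves only the letters $R_i$, then all $L_i$ lie in $J$, and $\V(C)$ satisfies $x(yz)\equiv0$.

It remains to choose the language. The {\it level} of a positive integer is the exponent of the largest power of 2 dividing it:
$$
\begin{array}{c|cccccccccccccccc}
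\mbox{position}&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\mbox{level}&0&1&0&2&0&1&0&3&0&1&0&2&0&1&0&4
\end{array}
$$
The positions of level $k$ form an arithmetic progression with difference $2^{k+1}$. A {\it pattern} $P$ cuts each of these progressions into finite sets of consecutive terms, called {\it blocks}, so that on every level the sequence of block sizes is periodic. The period may depend on the level.

Let $\St_t=\sum_{\sigma\in S_t}{\rm sgn}(\sigma)R_{\sigma(1)}\cdots R_{\sigma(t)}$. For a finite set $I$ of positive integers we define $w_I\in T_{|I|}$ as follows. Index the positions by the elements of $I$ in increasing order, write $\St_{|B\cap I|}$ in the positions $B\cap I$ for each block $B$ meeting $I$, and take the tensor product. For instance, if level 1 is cut into pairs and all other blocks are singletons, then $w_{[1,7]}=R_1^5R_2R_1-R_1R_2R_1^5$.

Let $C(P)$ be the language generated by the elements $w_{[1,N]}$, $N\ge1$, and put $\V_P=\V(C(P))$. This variety satisfies $x(yz)\equiv0$. We will show that
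\begin{itemize}
\item the exponents of $\V_P$ can be any pair $1<\alpha\le\beta\le\infty$, or $\alpha=\beta=1$ (Section~\ref{exp}),
\item $\V_P$ is almost nilpotent for every pattern $P$ (Section~\ref{an}).
\end{itemize}
Together with Lemma~\ref{converse}, which excludes the remaining pairs, this gives our main theorem.

\begin{theorem}\label{mainthm}
Let $1\le\alpha\le\beta\le\infty$. An almost nilpotent variety with the identity $x(yz)\equiv0$, lower exponent $\alpha$ and upper exponent $\beta$ exists if and only if $\alpha>1$ or $\alpha=\beta=1$. In particular, every real number $\alpha\ge1$ is the PI-exponent of an almost nilpotent variety.
\end{theorem}

\section{The exponents of $\V_P$ can be prescribed}
\label{exp}

For a module $W$ of degree $n$, let $d(W)$ be the dimension of its part multilinear in the variables $1,\ldots,n$. The group $S_n$ acts on this part by renaming variables. For a partition $\lambda$ of $n$, let $d(\lambda)$ be the number of standard tableaux of shape $\lambda$. A {\it highest weight vector} is a non-zero multihomogeneous element fixed by every substitution that adds a multiple of a variable $i$ to a variable $j>i$. Its multidegree is a partition, called its {\it shape}. We use the following standard facts of Schur--Weyl theory.
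\begin{itemize}
\item[(S1)] Every module is a finite direct sum of irreducible ones. The irreducible modules are exactly the modules $\gen{u}$ with $u$ a highest weight vector. If $u$ has shape $\lambda$, then the multilinear part of $\gen{u}$ is the irreducible $S_n$-module of shape $\lambda$, of dimension $d(\lambda)$.
\item[(S2)] If $U$ and $W$ have degrees $m$ and $n$, then the multilinear part of $UW$ is induced from the outer tensor product of their multilinear parts. In particular, $d(UW)=\binom{m+n}{m}d(U)d(W)$.
\item[(S3)] If a multihomogeneous $w\in T_n$ involves at most $D$ variables, then $d(\gen{w})\le D^n$, and the highest weight vectors in $\gen{w}$ involve only variables from $[1,D]$.
\end{itemize}
A permutation of positions commutes with substitutions, so it preserves $d$, irreducibility and highest weight vectors. The product of highest weight vectors of shapes $\lambda$ and $\mu$ is one of shape $\lambda+\mu$. By (S2) and Frobenius reciprocity,
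\begin{equation}\label{sum}
d(\lambda)d(\mu)\le d(\lambda+\mu)\le\binom{|\lambda|+|\mu|}{|\mu|}d(\lambda)d(\mu).
\end{equation}
Note also that $d(\lambda)$ is monotone under inclusion of diagrams, and that $d(\lambda)\le D^{|\lambda|-1}$ if $\lambda$ is non-empty and has at most $D$ rows.

We first express the codimensions in terms of the language. For $g\in T$, let $y\,g$ denote the result of applying $g$ to $y$, the letters acting from left to right as multiplications by the $x_i$. If a multilinear non-associative monomial in $x_1,\ldots,x_n$ has the form $x_i\,g$ for a word $g$, let $\partial_i$ map it to $g$. Otherwise let $\partial_i$ map it to $0$. Extend $\partial_i$ by linearity. In every metabelian algebra,
\begin{equation}\label{der}
f(x_1,\ldots,x_{i-1},yz,x_{i+1},\ldots,x_n)\equiv(yz)\,\partial_if.
\end{equation}

\begin{lemma}\label{codim}
Let $C$ be an infinite language with ideal $J$, and let $n\ge2$. A multilinear polynomial $f$ of degree $n$ is an identity of $\V(C)$ if and only if $\partial_if\in J$ for all $i$. Consequently,
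$$d(C_{n-1})\le c_n(\V(C))\le n\,d(C_{n-1}).$$
\end{lemma}

\begin{proof}
It suffices to evaluate $f$ on elements of $E\cup M$. The value is zero unless exactly one argument, say $x_i=m$, lies in $M$. In that case it equals $m\,\sigma(\partial_if)$ for a substitution $\sigma$ determined by the other arguments. The choice $m=1+J$, $x_j=e_j$ gives $\partial_if+J$. This proves the first statement. The multilinear part of $T_{n-1}$ has dimension $d(C_{n-1})$ modulo $J$, which gives the upper bound. The lower bound holds because $\partial_n$ maps onto this multilinear part.
\end{proof}

Now fix a pattern $P$. Up to a permutation of positions, $w_I$ is a product of elements $\St_t$. Hence it is a highest weight vector, and its shape $\lambda(I)$ has columns of lengths $|B\cap I|$. We put
$$H_P(I)=\log d(\lambda(I)),\qquad g_P(n)=\frac1n\max\{H_P(I): I\mbox{ is an interval of length }n\}.$$
The next lemma records two basic properties of patterns.

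\begin{lemma}\label{basic}
\begin{enumerate}
\item[(1)] If $I\subseteq I'$, then $w_I$ is, up to sign, a slice of $w_{I'}$ on the positions indexed by $I$.
\item[(2)] For every $k\ge1$ there is a multiple $p_k$ of $2^k$ such that each block of level less than $k$ lies in one of the intervals $[jp_k+1,(j+1)p_k]$, and the blocks of level less than $k$ in this interval are the translates by $jp_k$ of those in $[1,p_k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), in each block $B$ fill the positions of $B\cap(I'\setminus I)$ with the letters $R_j$, $|B\cap I|<j\le|B\cap I'|$. For (2), let $m_i$ be the sum of the block sizes over one period of level $i$, and take a common multiple of the numbers $2^{i+1}m_i$, $i<k$.
\end{proof}

We can now read off the growth of $\V_P$ from the shapes of intervals.

\begin{lemma}\label{shapes}
If $C=C(P)$, then $\frac1n\log d(C_n)=g_P(n)+o(1)$.
\end{lemma}

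\begin{proof}
By Lemma~\ref{basic}(1), $C_n$ contains $w_I$ for each interval $I$ of length $n$. Hence $\log d(C_n)\ge ng_P(n)$.

For the upper bound, fix $k\ge1$ and let $I$ be an interval of length $n>2^k$. Call a block {\it cut} if it meets $I$ without being contained in $I$. Each level has at most two cut blocks. Let $t_1,\ldots,t_s$ be the sizes of the intersections of the cut blocks with $I$, and let $I_0$ be the union of the blocks contained in $I$. Whenever $I\subseteq[1,N]$, all slices of $w_{[1,N]}$ on $I$ belong to the module $Y_I$ obtained from $\gen{w_{I_0}}\gen{\St_{t_1}}\cdots\gen{\St_{t_s}}$ by moving the positions to their places in $I$. By (S2),
$$d(Y_I)=\frac{n!}{|I_0|!\,t_1!\cdots t_s!}\,d(\lambda(I_0))\le \e^{ng_P(n)}\prod_{i=1}^s\Bigl(\frac{\e n}{t_i}\Bigr)^{t_i}.$$

Let $K=\lceil\log_2n\rceil$. At most one position of $I$ has level $K$ or more. This position and the cut blocks of level less than $k$, whose sizes are bounded, contribute $O(\log n)$ to the logarithm of the product. If $k\le j<K$, then $I$ has at most $2^{1-j}n$ positions of level $j$. Since $t\log(\e n/t)$ increases on $(0,n]$, a cut block of level $j$ contributes at most $j2^{1-j}n$.

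The module $Y_I$ is determined by the residues of $\min I$ modulo $2^K$ and modulo $p_k$, together with the information, for each position of $I$ of level at least $k$, whether it is the first and whether it is the last element of its block. So there are at most $2np_k4^{n/2^k+1}$ different modules $Y_I$. Their sum contains $C_n$, and therefore
$$\frac1n\log d(C_n)\le g_P(n)+\sum_{j\ge k}j2^{2-j}+2^{-k}\log4+O\Bigl(\frac{\log n}{n}\Bigr),$$
where the implied constant depends only on $P$ and $k$. As $k$ is arbitrary, the lemma follows.
\end{proof}

We will build the required pattern one level at a time. Call a level {\it trivial} if its blocks are singletons, and call a pattern {\it finite} if almost all its levels are trivial.

\begin{lemma}\label{limit}
For every finite pattern $P$ there is a real number $h(P)$ such that $H_P(I)/|I|\to h(P)$ as $|I|\to\infty$, uniformly over intervals $I$.
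\end{lemma}

\begin{proof}
Take $k\ge 1$ above all non-trivial levels and put $p=p_k$. Every interval $[jp+1,(j+1)p]$ is a union of blocks, and all these intervals have the same shape $\mu$. If $I$ contains exactly $r$ of them, then $r\mu\subseteq\lambda(I)\subseteq(r+2)\mu$. The sequence $\log d(r\mu)$ is superadditive by (\ref{sum}) and is at most $rp\log p$. By Fekete's lemma, $\frac1r\log d(r\mu)$ has a finite limit.
\end{proof}

A single sparse level can now produce a temporary peak of $g_P$, followed by a new limit.

\begin{lemma}\label{step}
Let $P$ be a finite pattern, $h=h(P)<a\le b<\infty$ and $\delta>0$. For every sufficiently large $k$, level $k$ can be cut anew so that the resulting pattern $P'$ satisfies
\begin{enumerate}
\item[(1)] $h-\delta\le g_{P'}(n)\le b+\delta$ for all $n>2^{k+1}$;
\item[(2)] $g_{P'}(n)\ge b-\delta$ for some $n>2^{k+1}$;
\item[(3)] $|h(P')-a|\le\delta$.
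\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon=2^{-k-1}$ and $\eta=2\varepsilon\log(\e/(2\varepsilon))$. Let $k$ be so large that level $k$ of $P$ is trivial, $\varepsilon,\eta\le\delta/4$, and $|H_P(I)/|I|-h|\le\delta/4$ for all intervals longer than $1/\varepsilon$.

Let $D=\lceil\e^{(b-h)/\varepsilon}\rceil\ge2$, so that
$$b-h\le\varepsilon\log D\le b-h+\varepsilon.$$
Let $(t^D)$ be the rectangle with $t$ columns of length $D$. The hook formula gives $d((t^D))=(tD)!\prod_{i=0}^{D-1}i!/(t+i)!$, so $d((t^D))^{1/(tD)}\to D$ as $t\to\infty$. Fix $t$ with $\log d((t^D))\ge tD(\log D-1)$. As $s$ runs through $0,1,2,\ldots$, the number $\theta=tD/(tD+s)$ decreases from 1 to 0 in steps of at most $1/D\le\varepsilon/(b-h)$. Hence we can fix $s$ with
$$|\theta(b-h)-(a-h)|\le\varepsilon.$$
In $P'$, one period of level $k$ consists of $t$ blocks of size $D$ followed by $s$ singletons.

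Let $I$ be an interval of length $n>1/\varepsilon$. It has $m$ positions of level $k$, where $1\le m\le\varepsilon n+1\le2\varepsilon n$, and so $\log\binom nm\le\eta n$. Let $\mu$ be the shape of the set of these positions in $P'$, and let $\nu$ be the shape of the rest of $I$. Then $I$ has shape $\nu+(m)$ in $P$ and shape $\nu+\mu$ in $P'$. Applying (\ref{sum}) to both, we get
\begin{equation}\label{add}
|H_{P'}(I)-H_P(I)-\log d(\mu)|\le\eta n.
\end{equation}
Since $0\le\log d(\mu)\le(m-1)\log D\le(b-h+\varepsilon)n$, this proves (1).

For $I=[1,tD/\varepsilon]$ we have $\mu=(t^D)$, and $\frac1n\log d(\mu)\ge\varepsilon(\log D-1)\ge b-h-\varepsilon$. This proves (2).

Finally, for $I=[1,r(tD+s)/\varepsilon]$ we have $\mu=r(t^D)+(rs)$ and $|\mu|=\varepsilon n$. By (\ref{sum}),
$$\theta\varepsilon(\log D-1)\le\tfrac1n\log d(\mu)\le\theta\varepsilon\log D+\varepsilon\log2.$$
Thus $\frac1n\log d(\mu)$ differs from $a-h$ by at most $3\varepsilon$. Letting $r\to\infty$ in (\ref{add}), we obtain $|h(P')-a|\le3\varepsilon+\eta\le\delta$.
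\end{proof}

Iterating this step yields the theorem of this section.

\begin{theorem}\label{pairs}
If $1<\alpha\le\beta\le\infty$ or $\alpha=\beta=1$, then for some pattern $P$ the variety $\V_P$ has lower exponent $\alpha$ and upper exponent $\beta$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{codim} and~\ref{shapes}, we need $\liminf g_P(n)=\log\alpha$ and $\limsup g_P(n)=\log\beta$. The pattern $P_0$ with all levels trivial has $g_{P_0}=0$, which settles the case $\alpha=\beta=1$.

Let $\alpha>1$. Choose real numbers $0<a_1<a_2<\cdots$ tending to $\log\alpha$, real numbers $b_j\ge a_j$ tending to $\log\beta$, and positive $\delta_j\to0$ with $a_j+\delta_j<a_{j+1}$. Obtain $P_j$ from $P_{j-1}$ by Lemma~\ref{step} with parameters $a_j,b_j,\delta_j$, using a level $k_j$. The lemma applies because $h(P_{j-1})<a_j$. Put $N_j=2^{k_j+1}$. We take $k_{j+1}>k_j$ so large that $N_{j+1}$ exceeds the number $n$ given by Lemma~\ref{step}(2) for $P_j$, and that $|g_{P_j}(N_{j+1})-h(P_j)|\le\delta_j$.

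Let $P$ be the pattern resulting from all these changes. An interval of length at most $N_{j+1}$ has at most one position on each level $k\ge k_{j+1}$. Hence $g_P(n)=g_{P_j}(n)$ for $n\le N_{j+1}$. So for $j\ge2$ and $N_j<n\le N_{j+1}$ we have
$$a_{j-1}-\delta_{j-1}-\delta_j\le g_P(n)\le b_j+\delta_j.$$
In the same range, $g_P$ takes a value at least $b_j-\delta_j$ and a value at most $a_j+2\delta_j$. The theorem follows.
\end{proof}

Before leaving the exponents, we check that no other pairs are possible. The two exceptional varieties in the proof are those of \cite{MV15}.

\begin{lemma}\label{converse}
If an almost nilpotent variety $\V$ satisfies $x(yz)\equiv0$, then either $c_n(\V)\le n$ for all $n$, or the lower exponent of $\V$ is greater than 1.
\end{lemma}

\begin{proof}
The elements $g\in T$ with $(yz)\,g\equiv0$ in $\V$ form an ideal closed under substitutions. Let $C$ be the corresponding language. It involves only the letters $R_i$, and it is infinite because $\V$ is not nilpotent. By (\ref{der}) and Lemma~\ref{codim}, $\V(C')\subseteq\V$ for every infinite language $C'\subseteq C$.

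If $C$ contains $C'=(\gen{R_1^n})_n$ or $C'=(\gen{\St_n})_n$, then $\V=\V(C')$ by almost nilpotency, and $c_n(\V)\le n$. Otherwise some $C_m$ contains neither $R_1^m$ nor $\St_m$. Then all irreducible $S_m$-submodules of its multilinear part have dimension at least 2. Put $r=\lfloor n/m\rfloor$. As $0\ne C_n\subseteq C_m^rT_{n-rm}$, fact (S2) and Frobenius reciprocity give $c_{n+1}(\V)\ge d(C_n)\ge2^r$.
\end{proof}

\section{$\V_P$ is almost nilpotent}
\label{an}

Call an infinite language {\it minimal} if it contains no other infinite language. We first reduce almost nilpotency to this property.

\begin{lemma}\label{minimal}
If $C$ is minimal, then $\V(C)$ is almost nilpotent.
\end{lemma}

\begin{proof}
By Lemma~\ref{codim}, $\V(C)$ is not nilpotent. Let $\cal U$ be a non-zero proper subvariety. Since the characteristic is zero, $\cal U$ has a multilinear identity $f$ that fails in $\V(C)$. Let $J$ be the ideal corresponding to $C$, and let
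$$J'=\{g\in T: (yz)\,g\equiv0\mbox{ in }{\cal U}\}.$$
This is a two-sided ideal closed under substitutions. It contains $J$, because in $A(C)$ every product lies in $M$ and an element acts on $M$ through its component in $E$. By (\ref{der}), $J'$ contains all $\partial_if$, and by Lemma~\ref{codim} one of these is not in $J$. Hence the language corresponding to $J'$ is properly contained in $C$, and so $T_N\subseteq J'$ for some $N$. In a metabelian algebra, every non-zero product of $N+2$ elements has the form $(yz)\,g$ with $g\in T_N$. Therefore $\cal U$ is nilpotent.
\end{proof}

For ordinary words, a factor that occurs periodically cannot be avoided by a long subword. In our setting an element of $C_N$ is a linear combination of terms taken from different intervals, and the periodic factor sits in different places in different terms. The next lemma deals with all these places at once.

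\begin{lemma}\label{phases}
Let $C$ be the language generated by a set $G$, and let $Y$ be a module of degree $p\ge1$ containing all slices of elements of $G$ on intervals of the form $[jp+1,(j+1)p]$. If a language $C'\subseteq C$ satisfies $C'_p\cap Y=0$, then $C'_N=0$ for $N=p(p+1)$.
\end{lemma}

\begin{proof}
For $0\le a<p$, let $I_a=[a(p+1)+1,\,a(p+1)+p]$. These are disjoint subintervals of $[1,N]$. Let $Y_a$ be the module of all elements of $T_N$ whose slices on $I_a$ belong to $Y$. Consider a slice of an element of $G$ on $[q+1,q+N]$, and take $a\equiv-q\pmod p$. Then $q+a(p+1)$ is divisible by $p$, so this slice belongs to $Y_a$. Hence
$$C_N\subseteq Y_0+\cdots+Y_{p-1}.$$
Choose a linear map $\pi:T_p\to T_p$ that is the identity on $C'_p$ and zero on $Y$. Let $\pi_a:T_N\to T_N$ act as $\pi$ on the positions $I_a$ and as the identity on the other positions. Then $\pi_a$ fixes $C'_N$ pointwise and annihilates $Y_a$. The maps $\pi_a$ commute, since the intervals $I_a$ are disjoint. Their product therefore fixes $C'_N$ pointwise and annihilates $C_N$. Thus $C'_N=0$.
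\end{proof}

For a pattern, the low levels supply a suitable module $Y$.

\begin{theorem}\label{almost}
For every pattern $P$, the variety $\V_P$ is almost nilpotent.
\end{theorem}

\begin{proof}
By Lemma~\ref{minimal}, it suffices to prove that $C=C(P)$ is minimal. Let $C'$ be a language properly contained in $C$. Then $w_{[1,m]}\notin C'_m$ for some $m$. Take $k$ with $2^k>m$, put $p=p_k$, and let $S$ be the set of positions in $[1,p]$ of level less than $k$. Then $S$ is a union of blocks and contains $[1,m]$.

The module $U=\gen{w_S}$ is irreducible by (S1). By Lemma~\ref{basic}(1), it is not contained in the module $C'_mT_{|S|-m}$. Hence $U\cap C'_mT_{|S|-m}=0$, and so
$$UT_{p-|S|}\cap C'_mT_{p-m}=0.$$
Let $Y$ be obtained from $UT_{p-|S|}$ by the permutation of positions that moves the first $|S|$ positions to $S$ and the others to $[1,p]\setminus S$, preserving the order in both groups. This permutation fixes $1,\ldots,m$. Therefore
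$$Y\cap C'_p\subseteq Y\cap C'_mT_{p-m}=0.$$
By Lemma~\ref{basic}(2), if $(j+1)p\le N$, then $w_{[1,N]}$ has $w_S$ as a tensor factor in the positions $jp+S$. Hence its slices on $[jp+1,(j+1)p]$ belong to $Y$. By Lemma~\ref{phases}, $C'$ is not infinite.
\end{proof}

Theorem~\ref{mainthm} follows from Theorems~\ref{pairs} and~\ref{almost} and Lemma~\ref{converse}.

\section{Intermediate and overexponential growth}
\label{other}

The exponents $1$ and $\infty$ each cover many types of growth. To obtain finer results we apply Lemma~\ref{phases} to a second family of languages.

A {\it tower} is a sequence of non-zero modules $W_1,W_2,\ldots$ of degrees $1\le n_1<n_2<\cdots$ such that for every $k$
\begin{itemize}
\item $W_{k+1}$ is contained in a power of $W_k$,
\item $W_k$ is a sum of irreducible modules $U$, each of which satisfies $W_{k+1}\subseteq T_qUT_{q'}$ for some $q,q'$ depending on $U$.
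\end{itemize}

\begin{lemma}\label{tower}
The language $C$ generated by a tower is generated by any tail of the tower, and it is minimal.
\end{lemma}

\begin{proof}
Suppose that a language $C'$ does not contain $W_k$. Then $C'_{n_k}\cap U=0$ for one of the irreducible modules $U$ in the definition, and hence $C'_{n_{k+1}}\cap W_{k+1}=0$. In particular, a language containing $W_{k+1}$ contains $W_k$, which proves the first statement. If $C'$ is properly contained in $C$, then it does not contain some $W_k$, and Lemma~\ref{phases} applies with $Y=W_{k+1}$ and $G=\bigcup_{j>k}W_j$.
\end{proof}

Our first tower uses a single variable. Its language is spanned by the modules of the subwords of a uniformly recurrent word in $L_1$ and $R_1$. Periodic and Sturmian words in these two letters were used in \cite{MV18}.

\begin{lemma}\label{inter}
There is a minimal language $C$ with $2^{\sqrt n/4}\le d(C_n)\le2^{o(n)}$.
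\end{lemma}

\begin{proof}
Let $\Omega_1=\{R_1,L_1\}$. Given a set $\Omega_k$ of $s_k$ words of length $n_k$, let $v$ be their product in some order, and let $\Omega_{k+1}$ consist of all words $vu_1\cdots u_{s_k}$ with $u_i\in\Omega_k$. Then $n_{k+1}=2s_kn_k$ and $s_{k+1}=s_k^{s_k}$. Hence $n_k\ge4^{k-1}$ and $\log_2s_k=2^{1-k}n_k$.

Every word in $R_1,L_1$ is a highest weight vector with one row. So the modules $W_k=\sum_{u\in\Omega_k}\gen{u}$ form a tower. For its language $C$, the number $d(C_n)$ counts the subwords of length $n$ of the words in $\bigcup_k\Omega_k$. Thus $d(C_n)\le n_ks_k^{n/n_k+2}$ for every $k$, which gives the upper bound. If $n_{k-1}<n\le n_k$, then $[1,n_k]$ is covered by at most $2n_k/n$ subintervals of length $n$. Therefore $d(C_n)\ge s_k^{n/(2n_k)}=2^{n/2^k}\ge2^{\sqrt n/4}$.
\end{proof}

For a module $W$ of degree $n\ge1$, put $\kappa(W)=d(W)/n!$ and $\rho(W)=\kappa(W)^{1/n}$. By (S2), $\kappa(UW)=\kappa(U)\kappa(W)$.

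\begin{lemma}\label{fact}
For every $0<\gamma<2$ there is a minimal language $C$ with $\rho(C_n)\to\gamma$.
\end{lemma}

\begin{proof}
Let $W_1=T_1$, so that $\rho(W_1)=2$. Suppose that $\rho(W_k)>\gamma$, and write $W_k$ as a sum of irreducible modules $U_1,\ldots,U_l$. Take a highest weight vector $u\in W_k$. By (S3), the module $Z=\gen{u^s}\subseteq W_k^s$ has $\rho(Z)<\gamma$ for large $s$. Put
$$W_{k+1}=U_1\cdots U_l\,Z^aW_k^b.$$
The value of $\log\rho$ on a product is the mean of its values on the factors, weighted by degree. So we can choose $a,b\ge1$ with $\gamma<\rho(W_{k+1})<\gamma+1/k$.

Let $C$ be the language of this tower. Since $C_{m+n}\subseteq C_mC_n$, Fekete's lemma shows that $\rho(C_n)$ converges. The limit is at least $\gamma$, because $C_{n_k}\supseteq W_k$. For fixed $k$ and large $n$, the module $C_n$ lies in a sum of $n_k$ modules $T_qW_k^jT_{q'}$ with $q,q'<n_k$. Hence the limit is at most $\rho(W_k)$ for every $k$.
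\end{proof}

To fill the range between exponential and factorial growth, we double an element repeatedly, deciding each time whether the second copy receives new variables. Here a {\it copy} is obtained by an injective renaming of variables. We will use the evident fact that $\gen{uw}=\gen{u}\gen{w}$ when $u$ and $w$ have no variable in common.

\begin{lemma}\label{between}
Let $D_0=1$ and $D_{j+1}\in\{D_j,2D_j\}$ for all $j$. There are a minimal language $C$ and a constant $K$ such that
$$(D_j/K)^n\le d(C_n)\le(KD_j)^n\qquad\mbox{whenever }2^{j-1}<n\le2^j.$$
\end{lemma}

\begin{proof}
Both $D_j$ and $Q_j=2^j/D_j$ are non-decreasing. If $D_j$ is bounded, take the language of the pattern with all levels trivial. If $Q_j$ is bounded, use Lemma~\ref{fact} with $\gamma=1$. So assume that both sequences tend to infinity.

Call an element of $T_{2^j}$ {\it good} if it involves fewer than $2D_j$ variables and, after a permutation of positions, is a product of non-zero multihomogeneous elements of degree at most $Q_j$ with pairwise disjoint sets of variables. We construct a tower $W_k=\gen{v_k}$ with all $v_k$ good, starting from $v_1=R_1$.

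Let $v=v_k$ have degree $2^a$. Put $z_a=v$. For $j\ge a$, put $z_{j+1}=z_jz_j$ if $D_{j+1}=D_j$. Otherwise put $z_{j+1}=z_jz_j'$, where $z_j'$ is a copy of $z_j$ in new variables. Then $z_j$ is a product of $D_j/D_a$ copies of $v$ with disjoint sets of variables, each occurring $Q_j/Q_a$ times. In particular, $z_j$ is good and involves at most $2D_j-D_j/D_a$ variables.

By (S1) and (S3), $W_k=\gen{u_1}+\cdots+\gen{u_l}$, where the $u_i$ are highest weight vectors involving fewer than $2D_a$ variables in total. Choose $h\ge a$ with $2^{2^h}>l$, and then $b>h$ with
$$2^{b-h-1}\ge l,\qquad Q_b\ge2^al,\qquad D_b\ge2D_a^2.$$
Rename the variables of $u_1,\ldots,u_l$ simultaneously so that they do not occur in $z_b$. The element $z_b$ is a product of $2^{b-h}$ copies of $z_h$. For $i\le l$, replace the initial copy of $v$ in the $i$-th of them by $u_i$. Call the result $v_{k+1}$. It is good by the last two inequalities, with $u_1\cdots u_l$ counted as one factor. The modules $W_k$ form a tower. Let $C$ be its language.

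{\it Lower bound.} The second half of $v_{k+1}$ is a copy of $z_{b-1}$. So $C$ contains $z_a,\ldots,z_{b-1}$, and hence it contains a good element of every degree $2^j$. Let $2^{j-1}<n\le2^j$, and take a non-zero slice of such an element on $[1,n]$. Up to a permutation of positions, it is a product of elements of degrees $m_i\le Q_j$ in disjoint sets of variables. By (S2),
$$d(C_n)\ge\frac{n!}{\prod_i m_i!}\ge\frac{n!}{Q_j^n}\ge\Bigl(\frac{D_j}{2\e}\Bigr)^n.$$

{\it Upper bound.} For $a\le j\le b$, write $v_{k+1}$ as a product of consecutive factors of degree $2^j$, and let $X_j$ be the sum of the modules they generate. Then $X_a=W_k$ and $X_b=W_{k+1}$. So $X_j$ is defined consistently for all $j\ge0$, and $X_{j+1}\subseteq X_jX_j$.

If $a\le j\le h$ and $z_j=vz$, then $X_j\subseteq\gen{v}\gen{z}$. The latter module is generated by one multihomogeneous element in fewer than $4D_j$ variables. If $h<j\le b$, then $X_j$ is generated by at most $l+1\le2^{2^j}$ such elements, because all unchanged factors are copies of $z_j$. In both cases (S3) gives $d(X_j)\le(8D_j)^{2^j}$. Hence $\kappa(X_i)\le(8\e D_i/2^i)^{2^i}$ for all $i$.

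Let $2^{j-1}<n\le2^j$. Split an interval of length $n$ into its maximal subintervals of the form $[q2^i+1,(q+1)2^i]$. Their lengths $2^{i_1},\ldots,2^{i_s}$ depend only on the starting point modulo $2^j$, and each length occurs at most twice. Thus $\sum_r(j-i_r)2^{i_r}\le4\cdot2^j<8n$. The slices of every $v_k$ on this interval belong to $X_{i_1}\cdots X_{i_s}$, and
$$\kappa(X_{i_1}\cdots X_{i_s})\le\Bigl(\frac{8\e D_j}{2^j}\Bigr)^n2^{8n}.$$
Summing over the $2^j<2n$ residues and using $n!\le2^{jn}$, we obtain $d(C_n)\le2n(2^{11}\e D_j)^n$.
\end{proof}

Passing from these languages to varieties gives our last theorem.

\begin{theorem}
Each of the following is realized by an almost nilpotent metabelian variety $\V$.
\begin{enumerate}
\item[(a)] The sequence $c_n(\V)$ grows faster than every polynomial and slower than $\alpha^n$ for every $\alpha>1$.
\item[(b)] $(c_n(\V)/n!)^{1/n}\to\gamma$, for any given $0<\gamma<2$.
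\item[(c)] $c_n(\V)^{1/n}=\Theta(\varphi(n))$, for any given non-decreasing function $\varphi:\mathbb N\to[1,\infty)$ with $\varphi(2n)\le2\varphi(n)$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{codim} and~\ref{minimal} to the languages of Lemmas~\ref{inter}, \ref{fact} and~\ref{between}, respectively. For (c), let $D_j$ be the largest power of 2 not exceeding $\varphi(2^j)/\varphi(1)$. Then $d(C_n)^{1/n}=\Theta(\varphi(n))$. The shift from $n-1$ to $n$ in Lemma~\ref{codim} affects only the implied constants, since $\varphi(n-1)\le\varphi(n)\le2\varphi(n-1)$ and $1\le\varphi(n)\le2n\varphi(1)$.
\end{proof}

\end{document}
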